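\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Rotor Walks and Irregularities of Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\pk}{\mathfrak{a}}
\newcommand{\dof}{\bf\boldmath}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\newcounter{mycount}
\newenvironment{mylist}{\begin{list}{{\rm(\roman{mycount})}}
{\usecounter{mycount}\itemsep 0pt}}{\end{list}}

\begin{document}
\maketitle

\begin{abstract}
A rotor walk on $\Z^2$ that is restarted whenever it hits one of two
targets gives a deterministic estimate of a hitting probability for
random walk. For a natural initial configuration of rotors, Holroyd and
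Propp proved that the error after $n$ runs is at most $C\ln n/n$. They
asked whether it is at most $C/n$, as simulations suggest. We prove that
it is not. We also prove that the bound $C/n$ does hold, for every choice
of starting point and targets, for other initial configurations built
from the uniform spanning tree. Both results depend on the fact that
planar potential kernels take their values in
$\mathbb{Q}+\mathbb{Q}/\pi$.
\end{abstract}

\section{Introduction}

Equip each vertex of $\Z^2$ with a {\dof rotor}, that is, an arrow
pointing to one of its four neighbors. A particle performs a {\dof rotor
walk} by repeatedly giving the rotor at its location a quarter turn
anticlockwise and then stepping in the direction of that rotor.

Fix vertices $a,b,c$ with $b\neq c$. In a {\dof run}, the particle is
placed at $a$ and walks until it steps onto $b$ or $c$. (We allow
$a\in\{b,c\}$. Being placed at a vertex does not count as stepping onto
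it.) Runs are performed one after another, and the rotors are never reset.
Let $h(a)$ be the probability that a run of simple random walk ends at
$b$. If the rotor walk completes $n$ runs, and $n_b$ of them end at $b$,
its {\dof discrepancy} is
$$D(n):=n_b-h(a)\,n.$$
Thus $n_b/n$ estimates $h(a)$ with error $D(n)/n$.

Holroyd and Propp \cite[Theorem 1]{hp} proved that the analogous
discrepancy is bounded for every finite Markov chain, and for every
countable chain whose hitting probability has summable gradient. The
square lattice just fails this condition. Theorems \ref{unbounded} and
\ref{bounded} below show that on $\Z^2$ boundedness depends on the initial
rotors. After stating them we describe the variational problem behind
Theorem \ref{unbounded}, and then discuss earlier work. Proofs occupy the
remaining sections.

\subsection{Unbounded discrepancy}

Number the directions North, West, South, East as $1,2,3,4$ modulo $4$.
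The initial configuration studied in \cite{hp} is
\begin{equation}\label{hp-config}
r\big((x,y)\big):=\Big\lfloor \tfrac12+\tfrac2\pi
\arg\big(x-\tfrac12,y-\tfrac12\big)\Big\rfloor \mod 4 .
\end{equation}
The two diagonals through $(\frac12,\frac12)$ cut the plane into four
sectors, and in each sector the rotors are parallel and point outwards.
For this configuration all runs are completed, and $D(n)=O(\ln n)$
\cite[Theorem 5]{hp}. The first open question of \cite{hp} is whether
$D(n)=O(1)$. The answer is no, already for the example simulated in
\cite[Figure 3]{hp}.

\begin{thm}[Unbounded discrepancy]\label{unbounded}
Let $a=c=(0,0)$ and $b=(1,1)$, so that $h(a)=\pi/8$. For the initial
configuration \eqref{hp-config},
$$\sup_n \Big|n_b-\frac{\pi n}{8}\Big|=\infty.$$
\end{thm}

The proof is by contradiction and gives no rate of growth. The times that
it uses solve simultaneous Diophantine approximation problems to
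exponential accuracy. This may be why simulations look consistent with a
bounded discrepancy.

\subsection{Bounded discrepancy}

Holroyd and Propp also asked what happens for other initial
configurations. The uniform spanning tree of $\Z^2$ almost surely has one
end \cite{pemantle,blps}. Its {\dof tree configuration} has each rotor
pointing along the path in the tree that leads to infinity. For $k\geq1$
let $B(k):=(-k,k]^2\cap\Z^2$, and call $B(k)\setminus B(k-1)$ the $k$th
{\dof layer}.

\begin{thm}[Bounded discrepancy]\label{bounded}
Almost surely the uniform spanning tree has the following property. For
every initial configuration that agrees with the tree configuration
outside the layers numbered $2,4,8,\ldots$, and for all $a,b,c$ with
$b\neq c$, there is a finite $C$ such that
$$\Big|h(a)-\frac{n_b}{n}\Big|\leq\frac Cn$$
whenever $n$ runs are completed. If the rotors in those layers are given
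by \eqref{hp-config}, then all runs are completed.
\end{thm}

Thus a single configuration on $\Z^2$ attains the rate $1/n$ of finite
chains for every starting point and every pair of targets. No better rate
is possible when $0<h(a)<1$, because $n_b$ is an integer.

\subsection{Ground states}

Theorem \ref{unbounded} will be deduced from a statement about surfaces
with discrete heights. For $z=(x,y)\in\R^2$ write
$$|z|:=\max(|x|,|y|),\qquad i:=x+y,\qquad j:=x-y,\qquad
\sigma(z):=|z|/2 .$$
We regard $i$ and $j$ as functions of $z$, and write $\iota$ for
$\sqrt{-1}$. The {\dof axis} is the line $j=0$. Let
$\Pi:=\{z\in\R^2:j>0\}$ and $\HH:=\Pi\cap\Z^2$. Congruences are modulo $1$
unless otherwise stated, and $\|t\|$ is the distance from $t$ to $\Z$. For
a real function $u$ on a graph, define the {\dof excess energy}
$$W(u):=\frac14\sum_{\text{edges}}\big((\nabla u)^2-\|\nabla u\|^2\big)
\in[0,\infty].$$
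For $m\in\Z$, consider functions $u$ on $\{z\in\Z^2:j\geq0\}$ such that
\begin{equation}\label{problem}
u\equiv\sigma\text{ on }\HH,\qquad u(0)=m,\qquad
u=0\text{ elsewhere on the axis}.
\end{equation}
Let $F(m)$ be the least excess energy of such a function, and set
$$f(m):=m^2/\pi-F(m).$$
The term $m^2/\pi$ is the least value of $\frac14\sum(\nabla u)^2$ when
the congruence is dropped. Since $\sigma\equiv-\sigma$ on $\Z^2$, the
function $f$ is even.

\begin{thm}[Ground state energy]\label{energy}
The increments $f(m+1)-f(m)$ are unbounded.
\end{thm}

Here is an outline of the proof. Subtract from a minimizer the bounded
harmonic function with the same boundary values. For typical $m$, the
fractional parts of the remainder are equidistributed. The remainder is
then close to a plane $Ej$ on large scales, and $E$ is the local slope of
$f$. For certain rare $m$, the fractional parts are instead nearly those
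of $\sigma+Nj/4$ in a large region around the origin, where $N$ is any
prescribed integer. In that region, a slope below $N/4+1/2$ is forced down
to at most $N/4$. If $f$ had a largest asymptotic slope $S$, we could
apply this where the slope is $S$. Comparison with a place where the slope
is $-S$ then produces a slope below $-S$, which is impossible since $f$ is
even.

\subsection{Further remarks}

\paragraph{History.}
Rotor walks were introduced in \cite{pddk}. The article \cite{hp} ends
with three open questions. The third was settled by Angel and Holroyd
\cite{ah}, who constructed recurrent configurations on $\Z^d$. For the
second, Florescu, Ganguly, Levine and Peres \cite{fglp} showed that the
number of escapes from aligned rotors on $\Z^2$ has order $n/\ln n$. More
recently, Bou-Rabee and Peres \cite{bp} proved recurrence and a shape
theorem for independent uniform rotors on $\Z^2$. For the first question,
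which is our subject, we know of no published improvement on the
logarithmic bound, and of no nontrivial lower bound. That question also
asks about $\Z^d$ with $d\geq3$, which we do not treat.

\paragraph{Related work.}
The reduction to Theorem \ref{energy} uses planar duality. Its
compatibility with rotor-routing is known from work of Chan et al.\
\cite{duality} and of Baker and Wang \cite{bw}. The description of closest
vectors in lattices of cuts and flows, of which Lemma \ref{flow} is a
version, is in \cite{bhn}. The comparison arguments are the submodularity
method of Topkis \cite{topkis}. Harmonic functions modulo $1$ were
connected with sandpiles by Schmidt and Verbitskiy \cite{sv}. Our scaling
limits use Minty's monotonicity argument and the div-curl lemma, both
standard in homogenization (see \cite{jko}).

Theorem \ref{bounded} uses the action of the sandpile group on spanning
trees \cite{hlmppw}. Chan \cite{chan} used spanning forests as initial
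configurations on transient graphs, and reflecting layers were used to
force recurrence in \cite{hp,ah}.

\section{Reduction to ground states}

Throughout, $C$ denotes a finite constant that may change from line to
line. A {\dof flow} is an antisymmetric function on directed edges. We
write $\nabla u(z,z'):=u(z')-u(z)$,
$\dv\tau(z):=\sum_{z'\sim z}\tau(z,z')$ and $\Delta:=\dv\nabla$. The
potential kernel $\pk$ of $\Z^2$ satisfies $\Delta\pk=4\cdot\ind_0$. We use
without comment the standard difference estimates for harmonic functions,
and the fact that the $k$th differences of $\pk$ are $O(|z|^{-k})$ for
$k\geq1$; see \cite{ll}.

Let $U$ be a set of vertices of a graph. Call $u$ a {\dof minimizer} in
$U$ if $W(u)<\infty$ and $W(u+\psi)\geq W(u)$ for every integer-valued
$\psi$ that vanishes off $U$. Call $u$ a {\dof ground state} in $U$ if
\begin{equation}\label{change}
\sum_{\text{edges}}\big((\nabla u+\nabla\psi)^2-(\nabla u)^2\big)\geq0
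\end{equation}
for all such $\psi$ of finite support. Minimizers are ground states. The
sum in \eqref{change} is unchanged if we add to $u$ any real function that
is harmonic on $U$.

\begin{lemma}[Comparison]\label{compare}
Let $u,v$ be minimizers in $U$ with $u\equiv v$ on $U$.
\begin{mylist}
\item Suppose that $u\leq v$ at all neighbors of $U$ outside $U$. Then
replacing $u$ with $u\wedge v$ on $U$ does not change $W(u)$, and
replacing $v$ with $u\vee v$ on $U$ does not change $W(v)$.
\item If $u=v$ off $U$, then $u+\lfloor(v-u)/2\rfloor$ is a minimizer in
$U$.
\end{mylist}
\end{lemma}

\begin{proof}
In both cases we pass to a pair $u+\psi$, $v-\psi$, where $\psi$ is
integer-valued and vanishes off $U$. On every edge, $\nabla(u+\psi)$ lies
between $\nabla u$ and $\nabla v$. By convexity,
$W(u+\psi)+W(v-\psi)\leq W(u)+W(v)$. Neither term can decrease, so both are
unchanged.
\end{proof}

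In particular, suppose that the boundary values of $u$ and $v$ differ by
at most $1$. Then $(v\wedge(u+1))\vee(u-1)$ is a minimizer with the
boundary values of $v$, and it is within $1$ of $u$. We refer to this as
{\dof truncation}.

\begin{lemma}\label{flow}
If $u$ is a ground state in $U$, there is a flow $\tau$ with $\dv\tau=0$
on $U$ and $|\tau-\nabla u|\leq\frac12$ on every edge.
\end{lemma}

\begin{proof}
Let $K\subseteq U$ be finite, with edge boundary $\partial K$. Taking
$\psi=\pm\ind_K$ in \eqref{change} gives
$|\sum_K\Delta u|\leq\frac12\#\partial K$. By the max-flow min-cut
theorem, on any finite subset of $U$ we can solve $\dv\mu=-\Delta u$ with
$|\mu|\leq\frac12$. By compactness we can do so on $U$. Take
$\tau=\nabla u+\mu$.
\end{proof}

We call such a $\tau$ a {\dof current} for $u$.

For functions with values in $\frac12\Z$, each term of $W$ is a
non-negative multiple of $\frac14$, so a finite infimum of $W$ is attained.
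If such a function has $W(u)<\infty$, then $|\nabla u|\leq\frac12$ on all
but finitely many edges. If moreover $u\equiv\sigma$, then $u$ is constant
on the {\dof ring} $|z|=\rho$ for every large $\rho$. In problem
\eqref{problem} each ring is adjacent to the axis, so every function of
finite excess energy is bounded. Such functions exist: take
$u\in\{0,\frac12\}$ on $\HH$.

The origin has two neighbors in $\HH$. Put
$$s(u):=\tfrac12\big(u(1,0)+u(0,-1)\big),$$
and note that $s(j)=1$.

\begin{prop}\label{reduction}
In the setting of Theorem \ref{unbounded}, let $m\geq 1$, and suppose that
the $n$th run is the $(2m)$th to end at $b$. Then, for an absolute
constant $C$,
$$f(m)-f(m-1)-C\leq D(n)/\pi\leq f(m+1)-f(m)+C.$$
\end{prop}

\begin{proof}
At the end of the $n$th run, let the particle take one more step from $b$
by the ordinary rule. The rotor at $b$ has not moved before, and it now
turns from North to West. Let $J(p,q)$ be the number of steps made from
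$p$ to $q$ minus the number made from $q$ to $p$. Then $\dv J$ is $2m$ at
$a$, is $1-2m$ at $b$, is $-1$ at $(0,1)$, and is zero elsewhere.

Give the label $z\in\Z^2$ to the face with center $z+(\frac12,\frac12)$.
For each vertex, put a chip in the face to the left of the edge along
which its rotor points. Let $\nu_0$ and $\nu$ be the initial and final
numbers of chips. By \eqref{hp-config}, $\nu_0$ is $0$ on the diagonals
$|x|=|y|$ and $1$ elsewhere. Hence $\Delta\sigma+\nu_0=1+\ind_0$. A step
from $p$ to $q$ carries the chip of $p$ across the edge $(p,q)$, from the
face $z$ on its right to the face $z'$ on its left. Therefore the dual flow
$$Y(z,z'):=\sigma(z')-\sigma(z)+J(p,q)$$
satisfies $\dv Y=1+\ind_0-\nu$.

We claim that if a simple cycle of length $L$ in the original lattice
encloses the set $K$ of faces, then
\begin{equation}\label{disc}
\Big|\sum_K\dv Y\Big|\leq L/2.
\end{equation}
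Let $L'\in[0,L]$ be the number of vertices on the cycle whose chips end in
$K$. By Pick's theorem there are $\#K-L/2+1$ vertices strictly inside, so
$$\sum_K\dv Y=L/2-1+\ind[0\in K]-L'.$$
Thus \eqref{disc} can fail only if $L'=L$ and $0\notin K$. In that case
$b$ is neither on nor inside the cycle, since its chip ends in face $0$.
Also every rotor on or inside the cycle points along an edge of a face in
$K$. So the final rotors contain a directed cycle that avoids $b$. But the
rotor at a visited vertex other than $b$ points to a vertex whose last
visit came later, while unvisited rotors point to higher layers. This
contradiction proves \eqref{disc}.

Let $\psi$ be an integer-valued function on faces, with finite support.
Its gradient, turned through a right angle, is an integer circulation.
This is a sum of simple directed cycles with no cancellation. Hence
\eqref{disc} gives
$2|\sum Y\nabla\psi|\leq\sum|\nabla\psi|\leq\sum(\nabla\psi)^2$, and so
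\begin{equation}\label{optimal}
\sum\big((Y+\nabla\psi)^2-Y^2\big)\geq0.
\end{equation}

Split face $0$ into four leaves of the dual graph, one for each neighbor.
Since $\dv J$ is supported on the corners of that face, $Y=\nabla H$ for a
function $H\equiv\sigma$ on the split graph. We may normalize $H$ to be
$m$ on the East and South leaves. It is then within $1$ of $-m$ on the
other two.

The function $H$ is a minimizer in $\Z^2\setminus\{0\}$. Indeed, a
competitor $H'$ with $W(H')<\infty$ is constant on large rings, with steps
$\pm\frac12$ between them. Without changing $W(H')$ we may make all
distant steps $+\frac12$. Then $H'-H$ is a constant plus a finitely
supported function that takes a single value on the four leaves, and
\eqref{optimal} applies.

By truncation there is a minimizer $H_1$ within $1$ of $H$ whose leaf
values are exactly $m,m,-m,-m$. The function $-H_1(y,x)$ is another
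minimizer with these leaf values. By Lemma \ref{compare}(ii) there is a
third one, $H_2$, within $\frac12$ of their average, so that
$|H_2|\leq\frac12$ on the axis away from $0$. Restrict $H_2$ to $j\geq0$
and truncate again. We obtain a minimizer $u$ for \eqref{problem} with
$$u(x,y)=\tfrac12\big(H(x,y)-H(y,x)\big)+O(1)\quad\text{on }\HH.$$

It follows that $4(m-s(u))$ equals, up to $O(1)$, the sum of $J$ along the
two paths of length $2$ from $a$ to $b$. If $U(p)$ is the number of steps
made from $p$, then $J(p,q)=(U(p)-U(q))/4+O(1)$. Since $U(a)=n$ and
$U(b)=1$, we get $m-s(u)=n/8+O(1)$. Finally, changing only the value
$u(0)$ shows that $F(m\pm1)-F(m)\leq\pm(m-s(u))+\frac12$. Therefore
\[f(m\pm1)-f(m)\geq\pm\Big(\frac{2m}{\pi}-\frac n8\Big)-C
=\pm\frac{D(n)}\pi-C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}, given Theorem \ref{energy}]
We have $h(a)=1/(2\pk(1,1))=\pi/8$; see \cite{spitzer}. By
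\cite[Theorem 5]{hp}, infinitely many runs end at $b$. If $D$ were
bounded, then Proposition \ref{reduction} and the evenness of $f$ would
bound all increments of $f$.
\end{proof}

\section{Proofs of arithmetic results}

Let $A$ be the bounded function on $\{z\in\Z^2:j\geq0\}$ that is harmonic
on $\HH$ and equals $\ind_0$ on the axis. We write $A[i,j]$ for its value
in diagonal coordinates. Here $i$ and $j$ have the same parity, and the
neighbors of $[i,j]$ are $[i\pm1,j\pm1]$. One checks directly that
\begin{equation}\label{fourier}
A[i,j]=\frac2\pi\int_0^{\pi/2}\cos(i\theta)
\Big(\frac{1-\sin\theta}{\cos\theta}\Big)^j\,d\theta .
\end{equation}
In particular $s(A)=1-2/\pi$, and $0\leq A(z)\leq C/|z|$.

\begin{lemma}\label{arith}
We have $A=P+2Q/\pi$, where $P$ is integer-valued, and $(Q+j)/4$ takes
rational values with odd denominators. For $i\geq1$, the number
$2(-1)^{(i-j)/2}P[\pm i,j]$ is the coefficient of $w^i$ in
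$\big(\frac{1+w}{1-w}\big)^j$. Also $P[0,j]=(-1)^{j/2}$.
\end{lemma}

\begin{proof}
The fraction in \eqref{fourier} is $\tan(\pi/4-\theta/2)$. For even
$i\neq0$ and even $j\geq0$, integration gives $A[\pm1,1]=1-2/\pi$ and
$$A[i-1,1]+A[i+1,1]=\frac{4}{\pi(i^2-1)},\qquad
A[0,j]+A[0,j+2]=\frac4{\pi(j+1)}.$$
Modulo $4$, twice the reciprocal of an odd number is $2$. So the first
assertion holds on the rows $j=0,1$ and on the column $i=0$. All other
values are obtained row by row from the harmonic equation, together with
its symmetric case $A[1,j+1]=2A[0,j]-A[1,j-1]$. These recursions have
integer coefficients and are also satisfied by the function $j$. This
proves the first assertion.

Let $2(-1)^{(i-j)/2}P_+[i,j]$ be the stated coefficient, for all $i\in\Z$.
With $w':=(1+w)/(1-w)$ we have $(w'-1/w')(1/w-w)=4$, so $P_+$ is harmonic
on $\HH$. The function $P_+[i,j]+P_+[-i,j]$ agrees with $P$ on the two rows
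and the column above. By the same recursions it agrees with $P$
everywhere.
\end{proof}

\begin{lemma}\label{bohr}
Let $N\in\Z$, $t\in\R$ and $\epsilon>0$, and let $K\subset\HH$ be finite.
The set of integers $m$ such that $\|mA+Nj/4+tQ\|<\epsilon$ on $K$ meets
every sufficiently long interval.
\end{lemma}

\begin{proof}
Suppose that $\kappa:K\to\Z$ and $\sum\kappa A\in\Z$. As $\pi$ is
irrational, $\sum\kappa Q=0$. Then $4$ divides $\sum\kappa j$ by Lemma
\ref{arith}, so $\sum\kappa\,(Nj/4+tQ)\in\Z$. By Kronecker's theorem,
$-Nj/4-tQ$ lies in the closure of $\Z A$ in $(\R/\Z)^K$. Translation by
$A$ is minimal on this compact group, so visits to any non-empty open set
occur with bounded gaps.
\end{proof}

The growth of $P$ is governed by
$$\gamma(z):=\inf_{0<w<1}\Big(|j|\ln\frac{1+w}{1-w}-|i|\ln w\Big),
\qquad z\in\R^2.$$
By Lemma \ref{arith}, $|P|\leq e^\gamma$. The function $\gamma$ is
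homogeneous of degree one. It is symmetric in $|i|$ and $|j|$, as we see by
replacing $w$ with $(1-w)/(1+w)$. On the sector $\Sigma:=\{|y|<x\}$ it is
concave and smooth, and the infimum is attained where $2w/(1-w^2)=i/j$.
Taking $w=\sqrt2-1$ gives
\begin{equation}\label{tangent}
\gamma\leq x/x_0\text{ on $\Sigma$, with equality when $y=0$},\qquad
x_0:=\frac1{2\ln(1+\sqrt2)}.
\end{equation}
Using $1+w\geq1$ and $-\ln w\geq1-w$ gives
\begin{equation}\label{cusp}
\gamma\geq|j|\big(1+\ln|i/j|\big)\quad\text{when }|i|\geq|j|>0.
\end{equation}
Thus $\{\gamma\leq1\}$ is a cross around the two diagonals, and the width
of its arms tends to zero at infinity. Let $\Omega:=\Pi\cap\{\gamma>1\}$.

A {\dof test vector} is a finitely supported $\kappa:\Z^2\to\Z$ with
$\sum\kappa=0$. It is {\dof trivial} if $\kappa=\Delta\kappa'$ for some
finitely supported $\kappa':\Z^2\to\Z$. Write
$\kappa*u(z):=\sum_{z'}\kappa(z')u(z+z')$. The Laurent polynomial
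$X+X^{-1}+Y+Y^{-1}-4$ is irreducible over $\mathbb C$, since as a
quadratic in $X$ its discriminant is not a square. It divides
$\widehat\kappa:=\sum\kappa(x,y)X^xY^y$ if and only if $\kappa$ is trivial.

\begin{lemma}\label{growth}
Let $\kappa$ be a nontrivial test vector. For almost every
$(z,z')\in\Pi^2$, as $R\to\infty$,
$$R^{-1}\ln\big|\kappa*P(\lfloor Rz\rfloor)-\kappa*P(\lfloor Rz'\rfloor)\big|
\to\max(\gamma(z),\gamma(z')).$$
\end{lemma}

\begin{proof}
Take a lattice point $\zeta=[i,j]\in\Sigma$, let $w$ attain the infimum
there, and put $w':=(1+w)/(1-w)$. By Lemma \ref{arith},
$2|P[i',j']|$ equals $(w')^{j'}w^{-i'}$ times the probability that $j'$
independent variables sum to $i'$, where each has generating function
$t\mapsto(1+wt)/(w'(1-wt))$. Their mean is $i/j$. Let $\zeta\to\infty$ with
$i/j$ converging in $(0,\infty)$. The local central limit theorem gives
$\ln|P(\zeta)|=\gamma(\zeta)+O(\ln|\zeta|)$, and for fixed $(x,y)$,
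$$\frac{P(\zeta+(x,y))}{P(\zeta)}=X^xY^y+o(1),\qquad
X:=\frac{w'}{w},\quad Y:=-\frac1{ww'}.$$
These points $(X,Y)$ lie on the curve $X+X^{-1}+Y+Y^{-1}=4$, and are
distinct for distinct $w$. By irreducibility, $\widehat\kappa$ vanishes at
only finitely many of them. Hence
$R^{-1}\ln|\kappa*P(\lfloor Rz\rfloor)|\to\gamma(z)$ for almost every
$z\in\Sigma$, and by reflection for almost every $z\in\Pi$. Finally,
$\gamma(z)\neq\gamma(z')$ for almost every pair.
\end{proof}

For a function $\omega$, a test vector $\kappa$ and a continuous compactly
supported $\chi$, put
$$\langle\omega\rangle_{\kappa,\chi,R}:=
R^{-2}\sum_z\chi(z/R)\,e^{2\pi\iota\,\kappa*\omega(z)}.$$
Let $R_n\to\infty$ be integers. A sequence $\omega_n$ is
{\dof equidistributed} in an open set $O$ at scale $R_n$ if, for every
$\chi$ supported in $O$, the quantity
$\langle\omega_n\rangle_{\kappa,\chi,R_n}$ tends to $\int\chi$ for trivial
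$\kappa$ and to $0$ for nontrivial $\kappa$. It suffices to check countably
many pairs $(\kappa,\chi)$.

This property depends only on $\omega_n$ modulo $1$. It is preserved by
adding functions $w_n$ that, on $R_nK$ for each compact $K\subset O$,
either tend to zero uniformly, or have first differences $O(1)$ and second
differences $O(1/R_n)$. In the second case this is because the functions
$\kappa*w_n(R_n\,\cdot)$ are bounded and equicontinuous, and tend to zero
for trivial $\kappa$.

\begin{lemma}\label{equi}\hspace{0pt}
\begin{mylist}
\item There are $t_n\in[0,e^{-n}]$ such that $\sigma-t_nP$ is
equidistributed in $\Omega$ at scale $n$.
\item Let $\kappa$ be nontrivial and let $\chi$ be supported in $\Pi$. With
$I$ ranging over intervals of integers,
$$\lim_{R\to\infty}\ \limsup_{\#I\to\infty}\ \frac1{\#I}\sum_{m\in I}
\big|\langle\sigma-mA\rangle_{\kappa,\chi,R}\big|^2=0.$$
\end{mylist}
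\end{lemma}

\begin{proof}
(i) Trivial test vectors are handled by $\Delta\sigma\equiv0$ and
$\Delta P=0$. For nontrivial $\kappa$, let $t$ be uniform on $[0,e^{-n}]$,
and expand $\E|\langle\sigma-tP\rangle_{\kappa,\chi,n}|^2$ as a sum over
pairs. We have $|\E e^{2\pi\iota td}|\leq\min(1,e^n/|d|)$. Since $\gamma>1$
on $\Omega$, Lemma \ref{growth} and bounded convergence show that the mean
square tends to zero. A diagonal choice gives $t_n$.

(ii) Expand in the same way. A pair of lattice points contributes to the
inner limit only if its two values of $\kappa*A$ differ by an integer. For
large $R$ these values are small, so they are then equal. By the
irrationality of $\pi$, the values of $\kappa*P$ are equal too. By Lemma
\ref{growth} there are $o(R^4)$ such pairs.
\end{proof}

\section{Proofs for equidistributed ground states}

We first show that an equidistributed ground state obeys Ohm's law on
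large scales. We identify a flow with the vector field of its values on
the Eastward and Northward edges. After rescaling, we regard it as
piecewise constant on $\R^2$.

\begin{prop}\label{ohm}
Let $v_n$ be equidistributed in $O$ at scale $R_n$. Suppose that $v_n$ is a
ground state in $R_nO\cap\Z^2$, with current $\tau_n$, and that
$\sum_{R_nK}|\nabla v_n|^2=O(R_n^2)$ for each compact $K\subset O$. Then
$(\tau_n-\nabla v_n)(R_n\,\cdot)$ tends weakly to zero in $O$.
\end{prop}

\begin{proof}
Fix a nonzero $\chi\geq0$ supported in $O$. View $(\nabla v_n,\tau_n)$ from
a random point $z$ with law proportional to $\chi(z/R_n)$. These random
fields have bounded second moments. Any subsequential limit $(\xi,\tau)$
is stationary and square integrable, with $\xi$ a gradient, $\dv\tau=0$
and $|\tau-\xi|\leq\frac12$ on every edge. We must show that
$\E\tau=\E\xi$.

Let $\mathcal X$ be the compact group of harmonic functions
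$\Z^2\to\R/\Z$, modulo constants. Its characters are the test vectors
modulo the trivial ones. By equidistribution, $\xi$ modulo $1$ is the
gradient of a Haar-distributed element of $\mathcal X$. Haar measure is
ergodic under translations, because every nontrivial character has an
infinite orbit: if our irreducible polynomial divides
$(X^k-1)\widehat\kappa$ with $k\geq1$, then it divides $\widehat\kappa$. So
almost every ergodic component of $(\xi,\tau)$ has all the properties
listed so far, and we may assume that $(\xi,\tau)$ is ergodic.

Let $p:=\E\xi$ and $q:=\E\tau$, and let $(\xi',\tau')$ have the law of
$(p+q-\xi,\,p+q-\tau)$. Since $\mathcal X$ contains all linear functions,
$\xi'$ and $\xi$ have the same law modulo $1$. Couple the two pairs so that
$\xi\equiv\xi'$, making them conditionally independent given this common
value. The coupling is stationary. On each edge $\xi-\xi'$ is an integer,
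and $\tau-\tau'$ is within $1$ of it. Hence
$(\xi-\xi')\cdot(\tau-\tau')\geq0$.

A stationary $L^2$ gradient field is the sum of its spatial mean and an
$L^2$ limit of gradients of stationary functions. The latter part is
orthogonal to every stationary divergence-free field. The spatial means of
$\xi-\xi'$ and $\tau-\tau'$ are the constants $p-q$ and $q-p$. Therefore
\[0\leq\E\big[(\xi-\xi')\cdot(\tau-\tau')\big]=-(p-q)\cdot(p-q).\qedhere\]
\end{proof}

Next we consider finite boundary value problems. For an integer
$\rho\geq2$ let $\HH_\rho:=\{z\in\HH:|z|<\rho\}$, and let $\En(v)$ be
$\frac14\sum(\nabla v)^2$, summed over the edges that meet $\HH_\rho$. Given
a function $\omega$, an integer $k$, and real values $\xi$ on the ring
$\{z\in\HH:|z|=\rho\}$, define
$$\phi_\omega(k,\xi):=k^2/\pi-\min\En(v).$$
The minimum is over $v$ with $v\equiv\omega$ on $\HH_\rho$, with $v=\xi$ on
the ring, and with $v=k\ind_0$ on the axis. We abbreviate
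$$\phi_\omega(k,k';\xi):=\phi_\omega(k',\xi)-\phi_\omega(k,\xi).$$
Let $\widetilde\xi$ be the function that is harmonic on $\HH_\rho$, equals
$\xi$ on the ring, and vanishes on the axis. By odd reflection,
\begin{equation}\label{poisson}
|s(\widetilde\xi)|\leq C\max|\xi|/\rho,\qquad
0\leq s(\widetilde A)\leq C/\rho^2.
\end{equation}

\begin{lemma}\label{box}\hspace{0pt}
\begin{mylist}
\item For $k<k'$, the quantity $\phi_\omega(k,k';\xi)$ is non-decreasing in
$\xi$.
\item If $w$ is harmonic on $\HH_\rho$ and vanishes on the axis, then
$$\phi_{\omega+w}(k,k';\xi+w)=\phi_\omega(k,k';\xi)+(k'-k)s(w).$$
\item We have
\begin{equation}\label{expansion}
\phi_\omega(0,k;\xi)=ks(\widetilde\xi)-\tfrac12k^2s(\widetilde A)+O(\rho^2).
\end{equation}
The error is $o(\rho^2)$ along any sequence for which $\omega$ is
equidistributed in $\Pi$ at scale $\rho$, with $k=O(\rho^2)$ and
$\xi=O(\rho)$.
\end{mylist}
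\end{lemma}

\begin{proof}
For (i), let $\xi\leq\xi'$, and let $v,v'$ be optimal for $(k',\xi)$ and
$(k,\xi')$ respectively. Then $v\wedge v'$ and $v\vee v'$ are admissible
for $(k,\xi)$ and $(k',\xi')$, and their total energy is no larger. Part
(ii) is summation by parts.

For (iii), let $\Psi(\omega)$ be the least value of $\En(v)$ over $v$ with
$v\equiv\omega$ on $\HH_\rho$ and $v=0$ elsewhere. Taking $v\in[0,1)$ shows
that $0\leq\Psi\leq C\rho^2$. The harmonic function with the boundary
values $(k,\xi)$ is $w:=k(A-\widetilde A)+\widetilde\xi$. By orthogonality,
$\min\En(v)=\En(w)+\Psi(\omega-w)$. Summation by parts and $s(A)=1-2/\pi$
give
$$\En(w)=k^2/\pi+\tfrac12k^2s(\widetilde A)-ks(\widetilde\xi)
+\En(\widetilde\xi),$$
and \eqref{expansion} follows.

For the last assertion it suffices to show that
$\Psi(\omega-w)-\Psi(\omega)=o(\rho^2)$ under the stated conditions, which
include the case $k=0$. Let $O:=\Pi\cap\{|z|<1\}$. Take a smooth $\chi$,
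compactly supported in $O$, that equals $1$ outside a neighborhood of
$\partial O$ of area $\epsilon$. Put $w_1:=\chi(\cdot/\rho)w$. Adding the
fractional part of $\pm(w-w_1)$ to an optimal function gives, for large
$\rho$,
$$\big|\Psi(\omega-w)^{1/2}-\Psi(\omega-w_1)^{1/2}\big|
\leq C\sqrt\epsilon\,\rho.$$
The function $w$ is harmonic, and it is $O(\rho)$ on $\rho K$ for each
compact $K\subset O$. So $w_1$ has first differences $O(1)$ and second
differences $O(1/\rho)$.

On $[0,1]$, the function $\lambda\mapsto\Psi(\omega-\lambda w_1)$ is a
minimum of finitely many quadratics. If $v_\lambda$ is optimal and
$\tau_\lambda$ is a current for it, the derivative is almost everywhere
$$-\tfrac12\sum\nabla v_\lambda\nabla w_1
=\tfrac12\sum(\tau_\lambda-\nabla v_\lambda)\nabla w_1 .$$
This is $O(\rho^2)$ uniformly in $\lambda$. For each $\lambda$ it is
$o(\rho^2)$ by Proposition \ref{ohm}, because
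$v_\lambda\equiv\omega-\lambda w_1$ is equidistributed in $O$ and the
functions $\nabla w_1(\rho\,\cdot)$ are equicontinuous. Integrate over
$\lambda$, and then let $\epsilon\to0$.
\end{proof}

We return to problem \eqref{problem}. Its minimizers take finitely many
values at each point. They are closed under $\wedge$ by Lemma
\ref{compare}, and under pointwise limits by Fatou's lemma. So there is a
least minimizer $u_m$. It is invariant under the reflection $i\mapsto-i$,
and it is non-decreasing in $m$ by Lemma \ref{compare}. Define
$$g_m:=u_m-mA,\qquad g_{m,k}:=u_{m+k}-mA.$$
These are ground states in $\HH$, where both are congruent to
$\sigma-mA$. On the axis, $g_m=0$. For all integers $m,k,k'$ and all
$\rho$,
\begin{equation}\label{star}
f(m+k')-f(m+k)\geq\phi_{g_m}(k,k';g_{m,k}).
\end{equation}
To see this, bound $F(m+k')$ by the best competitor that agrees with
$u_{m+k}$ outside $\HH_\rho\cup\{0\}$. Then use the fact that, for fixed
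values on the ring, $\En(v+mA)-\En(v)$ is $2mv(0)/\pi$ plus a constant.
Exchanging $k$ and $k'$ in \eqref{star} gives
\begin{equation}\label{star2}
f(m+k')-f(m+k)\leq\phi_{g_m}(k,k';g_{m,k'}).
\end{equation}

\medskip\noindent
{\em From here to the end of Section \ref{sec-energy} we assume, for a
contradiction, that the increments of $f$ are bounded.}

\begin{lemma}\label{apriori}
The following hold uniformly in $m\in\Z$ and integers $R,k\geq1$.
\begin{mylist}
\item $|g_m(z)|\leq C|z|$ and $\sum_{|z|\leq R}|\nabla g_m|^2\leq CR^2$. The
functions $g_m(R\,\cdot)/R$ are equicontinuous on bounded sets.
\item $0\leq g_{m,k}-g_m\leq k$ everywhere, and $g_{m,R^2}-g_m\leq CR$ where
$|z|\geq R$.
\end{mylist}
\end{lemma}

\begin{proof}
(i) Extend $g=g_m$ and a current for it to $\Z^2$ by odd reflection. Then
$\Delta g=\dv\mu$ with $|\mu|\leq\frac12$. Let $\mu_R$ be the restriction of
$\mu$ to $\{|z|\leq2R\}$, and put $v:=\frac14\pk*\dv\mu_R$. The bounds on
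the differences of $\pk$ give
\begin{equation}\label{loglip}
|v|\leq CR,\qquad |v(z)-v(z')|\leq C|z-z'|\ln\big(2+R/|z-z'|\big).
\end{equation}
The function $g-v$ is odd in $j$ and harmonic on $\{|z|\leq R\}$. Put
$$\alpha(R):=R^{-1}\min_E\max_{|z|\leq R}|g-Ej|.$$
Approximating $g-v-Ej$ by a linear function on a smaller box gives
$\alpha(R)\leq C\alpha(LR)/L+CL$ for integers $L\geq2$. Fix $L$ with
$C/L\leq\frac12$. Since $g$ is bounded, so is $\alpha$, and iteration gives
$\alpha\leq C$ for an absolute constant.

By \eqref{poisson} with $\rho=R\geq 2$, the optimal $E$ in $\alpha(R)$ is
$s(\widetilde g)+O(1)$. By \eqref{star} and \eqref{expansion},
$$f(m\pm R^2)-f(m)\geq\pm R^2s(\widetilde g)-CR^2,$$
so $s(\widetilde g)=O(1)$ by our assumption on $f$. This proves
$|g|\leq C|z|$. Equicontinuity follows from \eqref{loglip} and the
harmonicity of $g-v$. For the energy bound, multiply $\Delta g=\dv\mu$ by
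$\chi(\cdot/R)^2g$, for a smooth cutoff $\chi$, and sum by parts.

(ii) We have $g_{m,k}-g_m=u_{m+k}-u_m\geq0$. Lemma \ref{compare}(i),
applied to $u_{m+k}$ and $u_m+k$, gives the bound $k$, because $u_{m+k}$ is
the least minimizer. For $k=R^2$, part (i) shows that
$u_{m+k}-u_m=g_{m+k}-g_m+kA$ is at most $CR$ on the ring $|z|=R$. Apply the
same argument to $u_{m+k}$ and $u_m+\lceil CR\rceil$ in the part of $\HH$
outside this ring.
\end{proof}

\begin{lemma}[Slopes]\label{slope}
Suppose that $g_{m_n}$ is equidistributed in $\Pi$ at scale $R_n$. Then
every subsequential limit of $g_{m_n}(R_n\,\cdot)/R_n$ has the form $Ej$,
and along that subsequence
$$\big(f(m_n+R_n^2)-f(m_n)\big)/R_n^2\to E.$$
\end{lemma}

\begin{proof}
By Proposition \ref{ohm} the limit is harmonic in $\Pi$. It vanishes on the
axis and is $O(|z|)$, so it equals $Ej$ for some $E$. Drop the index $n$,
and take $k=R^2$ and $\rho=LR$ for a fixed integer $L$. By \eqref{poisson}
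and Lemma \ref{apriori}(ii),
$$s(\widetilde g_m)=E+o(1),\qquad s(\widetilde g_{m,k})\leq E+C/L+o(1).$$
By \eqref{star}, \eqref{star2} and Lemma \ref{box}(iii), the quotient
$(f(m+k)-f(m))/k$ lies between $E-C/L^2-o(1)$ and $E+C/L+o(1)$. Let
$L\to\infty$.
\end{proof}

\section{Proof of unboundedness}\label{sec-energy}

Where the fractional parts of a ground state are those of a linear
function, Ohm's law is replaced by a staircase. Let
$$\Gamma:=\big\{(p,q)\in\R^2:|p-q|\leq\tfrac12,\text{ and }p\in\Z
\text{ or }q\in\Z+\tfrac12\big\}.$$
Any two points of $\Gamma$ satisfy $(p-p')(q-q')\geq0$. In particular
$pq\geq|p|/2$ on $\Gamma$. The set $\Gamma$ is invariant under
$(p,q)\mapsto(-p,-q)$ and under $(p,q)\mapsto(q+\frac12,p+\frac12)$. We need
the following fact about a medium that obeys the staircase law inside the
cross $\{\gamma<1\}$ and Ohm's law outside it.

\begin{lemma}\label{continuum}
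Let $g\in H^1_{\rm loc}(\R^2)$ be continuous with $g=O(|z|)$, and let
$\tau=(\tau_1,\tau_2)$ be a divergence-free vector field. Suppose that
$(g,\tau)$ is odd under $j\mapsto-j$ and even under $i\mapsto-i$. Suppose
also that $\tau-\nabla g$ is bounded and vanishes where $\gamma>1$, and that
\begin{equation}\label{law}
(g_x-\tfrac12,\tau_1-\tfrac12)\in\Gamma,\quad(g_y,\tau_2)\in\Gamma
\qquad\text{a.e.\ in }\Sigma\cap\{\gamma<1\}.
\end{equation}
Then $g=Ej+o(|z|)$ at infinity, for some $E$. If $E<\frac12$, then $g\leq0$
near the origin in $\Pi$.
\end{lemma}

\begin{proof}
Write $\tau=(g^*_y,-g^*_x)$, where $g^*$ is odd in $i$, and identify $\R^2$
with $\mathbb C$. Then $\mu:=\bar\partial(g+\iota g^*)$ is bounded and
supported on the cross. Put
$$T(z):=\frac1\pi\int\mu(\zeta)\Big(\frac1{z-\zeta}+\frac1\zeta\Big)d\zeta,
\qquad I(z,z'):=\int_{\gamma\leq1}\frac{d\zeta}{|\zeta-z|\,|\zeta-z'|},$$
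where the integrals are with respect to area. With $d:=|z-z'|$ we have
$|T(z)-T(z')|\leq Cd\,I(z,z')$. The cross lies in two strips of bounded
width. Hence $I\leq C\ln(2+1/d)$, and $I\leq C\ln(2+d)/d$ for $d\geq1$.
Since its arms become thin, $I\to0$ as $z\to\infty$ with $d$ in a compact
subset of $(0,\infty)$. Therefore, for each $\epsilon>0$,
\begin{equation}\label{small}
|T(z)-T(z')|\leq\epsilon(1+|z-z'|)\quad\text{for all large $z$ and all }z'.
\end{equation}
In particular $T=o(|z|)$. The function $g+\iota g^*-T$ is entire with real
part $O(|z|)$, so it is affine. Since $g=0$ on the axis and $g^*(0)=0$, we
get
$$g=Ej+\operatorname{Re}T,\qquad g^*=Ei+\operatorname{Im}T.$$
This proves the first assertion.

Now let $E<\frac12$. On $\overline\Sigma$ put $G:=j/2-g$ and $V:=i/2-g^*$.
Then $G=0$ on the side $y=x$, and $V=0$ on the side $y=-x$. Apply
\eqref{small} with $z'$ the projection of $z$ onto one side or the other.
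This shows that $G$ and $V$ have non-negative lower limits at infinity.
Both tend to infinity along the $x$-axis. On $\Sigma\cap\Omega$ the function
$G+\iota V$ is holomorphic. Almost everywhere in the rest of $\Sigma$,
\eqref{law} gives
\begin{equation}\label{law2}
(G_x,V_y)\in\Gamma,\qquad(V_x,-G_y)\in\Gamma.
\end{equation}

We shall use the following identity several times. If $\psi,\psi'$ are
continuous $H^1$ functions on a bounded closed polygon, and $\psi\psi'=0$
on its boundary, then
\begin{equation}\label{jac}
\int(\psi_x\psi'_y-\psi_y\psi'_x)=0.
\end{equation}
(Move the values of each function towards zero by $\epsilon$, stopping at
zero. The form $\psi\,d\psi'$ then has compact support in the interior. Let
$\epsilon\to0$.)

{\em Step 1: $G,V\geq0$.} Apply \eqref{jac} to $\psi=(-G-\epsilon)_+$ and
$V$, on a triangle that contains the support of $\psi$. The expression
$G_xV_y-G_yV_x$ equals $G_x^2+V_x^2$ in $\Omega$, and elsewhere it is at
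least $\frac12(|G_x|+|V_x|)$. So $\psi_x=0$ almost everywhere. As $\psi$ has
bounded support, $\psi=0$. The argument for $V$ is the same.

{\em Step 2: $G$ and $V$ do not both vanish at $(x_0,0)$.} On the convex
set $\Sigma\cap\Omega$ they are non-negative, harmonic and not identically
zero, hence positive. So $GV=\frac12\operatorname{Im}(G+\iota V)^2$ is a
positive harmonic function there. By \eqref{tangent}, the boundary of this
set is smooth at $(x_0,0)$, with horizontal normal. Hopf's lemma gives
$GV(x_0+d,0)\geq d/C$ for small $d>0$. If both functions vanished at
$(x_0,0)$, our bound on $I$ would give $GV(x_0+d,0)=O(d^2\ln^2d)$, a
contradiction.

{\em Step 3: $G(x_1,0)>0$ for some $x_1\in(0,x_0]$.} Suppose not. Then
$V(x_0,0)>0$. Let $\eta(y):=\frac12(\delta-|y|)_+$, with $\delta>0$ so small
that $\eta\leq V(x_0,\cdot)$. Work on the triangle $0<y<x<x_0$, where
\eqref{law2} holds by \eqref{tangent}. The function $\psi:=(\eta-V)_+$
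vanishes on its right side, and $G$ vanishes on the other two. By
\eqref{jac},
$$0=\int_{\psi>0}\big(G_x(V_y-\eta')-G_yV_x\big)
\geq\frac12\int_{\psi>0}|V_x|,$$
where we used $(0,\eta')\in\Gamma$. So $\psi_x=0$, and hence $\psi=0$. But
$\psi(0)=\delta/2$, a contradiction.

{\em Step 4.} Choose $\delta$ afresh so that $\eta\leq G(x_1,\cdot)$. On the
triangle $|y|<x<x_1$ put $G':=\min(j/2,\eta)$ and $\psi:=(G'-G)_+$. The
points $(G'_x,\frac12)$ and $(0,-G'_y)$ lie in $\Gamma$. So \eqref{law2}
gives
\begin{equation}\label{two}
\psi_x(\tfrac12-V_y)\geq0,\qquad\psi_yV_x\geq0.
\end{equation}
The function $\psi$ vanishes on the sides $x=x_1$ and $y=x$, and $V$
vanishes on the third side. By \eqref{jac}, the sum of the two expressions
in \eqref{two} has integral
$$\frac12\int\psi_x=-\frac12\int_{-x_1}^0\psi(-y,y)\,dy\leq0.$$
Hence $\psi=0$ on the side $y=-x$ as well, and $\psi_yV_x=0$ almost
everywhere.

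For small $x$ we have $G'=j/2$, so $\psi=g_+$, and $\psi_y=-\frac12-G_y$
where $\psi>0$. If $\psi_y>0$ there, then $-G_y>\frac12$, so $V_x\geq1$ by
\eqref{law2}. As $\psi_yV_x=0$, this happens only on a null set. Thus
$\psi_y\leq0$ for small $x$. Integrating upwards from $y=-x$ gives $g_+=0$
near the origin in $\Sigma$, and by symmetry in $\Pi$.
\end{proof}

Let $M_k:=\sup_m(f(m+k)-f(m))/k$. By subadditivity,
$$M_k\to S:=\inf_kM_k .$$
Since $f$ is even, every difference quotient over an interval of length
$k$ lies in $[-M_k,M_k]$. Fix the integer $N$ with
\begin{equation}\label{choice}
\tfrac14\leq S-N/4<\tfrac12 .
\end{equation}
With $t_n$ as in Lemma \ref{equi}, define
$$\mathcal B_n:=\big\{m\in\Z:\|mA+Nj/4-t_nP\|<1/n\text{ on }\HH_{n^2}\big\}.$$
We have $-t_nP=2t_nQ/\pi-t_nA$ and $0\leq t_nA\leq e^{-n}<1/n$. So by Lemma
\ref{bohr}, each $\mathcal B_n$ meets every sufficiently long interval.

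\begin{prop}[Locking]\label{lock}
Let $k_n:=\lfloor\sqrt n\rfloor$. Then
$$\limsup_{n\to\infty}\ \sup_{m\in\mathcal B_n}
\frac{f(m+k_n)-f(m-k_n)}{2k_n}\leq\frac N4 .$$
\end{prop}

\begin{proof}
Take any $m_n\in\mathcal B_n$. It suffices to prove the bound along a
further subsequence of any given subsequence. Put $v_n:=g_{m_n}-Nj/4$. On
$\HH_{n^2}$ this function is within $1/n$ of $\sigma-t_nP$ modulo $1$, so it
is equidistributed in $\Omega$ at scale $n$. Choose a current $\tau_n$ for
$v_n$. By averaging we may take it to be invariant under $i\mapsto-i$.
Extend both by odd reflection in the axis.

By Lemma \ref{apriori}, along a subsequence $v_n(n\,\cdot)/n\to g$ locally
uniformly. We may also assume that $\nabla v_n(n\,\cdot)\to\nabla g$ and
$\tau_n(n\,\cdot)\to\tau$ weakly in $L^2_{\rm loc}$. By Proposition
\ref{ohm}, $\tau=\nabla g$ on $\Omega$.

We check \eqref{law}. Let $\chi\geq0$ be smooth and supported in
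$\Sigma\cap\{\gamma<1\}$. On the support of $\chi(\cdot/n)$ we have
$\sigma=x/2$, and $t_nP\to0$ uniformly. Fix $p\in(\Z+\frac12)\times\Z$ and
$q\in\R^2$ with $|q-p|\leq\frac12$. On each edge there, $\nabla v_n-p$ is
within $o(1)$ of an integer, and $\tau_n-q$ is within $1$ of it. So their
product is at least $-o(1)$. Multiply by $n^{-2}\chi(\cdot/n)$ and sum. We
may pass to the limit in the product: summation by parts, with
$\dv\tau_n=0$, turns the first factor into one that converges uniformly.
We conclude that almost everywhere, for all such $p$ and $q$,
$$(g_x-p_1)(\tau_1-q_1)+(g_y-p_2)(\tau_2-q_2)\geq0.$$
Either term can be made zero by the choice of its own parameters. So each
term is always non-negative, which is equivalent to \eqref{law}.

Lemma \ref{continuum} now gives $g=Ej+o(|z|)$. When the cross is shrunk by
a factor $L$, its area in any bounded set tends to zero as $L\to\infty$. So
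if $L_n\to\infty$ slowly enough, then at scale $L_nn$ the functions
$g_{m_n}$ are equidistributed in all of $\Pi$ and have limit $(E+N/4)j$. By
Lemma \ref{slope}, $E+N/4\leq S$. Hence $E<\frac12$ by \eqref{choice}. By
Lemma \ref{continuum} there is $\delta\in(0,x_0)$ such that
$$v_n\leq o(n)\quad\text{uniformly on }\{z\in\HH:|z|\leq\delta n\}.$$

Write $m=m_n$ and $k=k_n$. On this last set,
$-mA-Nj/4\equiv\epsilon_n$ for a real function $\epsilon_n$ that is
uniformly $o(1)$. The congruence also holds on the axis, with
$\epsilon_n=0$ there. In the interior $\Delta\epsilon_n$ is a small
integer, so $\epsilon_n$ is harmonic. Put
$$w:=g_{m,k}-Nj/4-\epsilon_n.$$
On the same set $w\equiv\sigma$, and $w\leq o(n)$ by Lemma
\ref{apriori}(ii).

Let $\rho$ be an even integer within $1$ of $\delta n/2$, and let
$\theta(z):=\frac12\big||z|-\rho\big|$. Then $\theta\equiv\sigma$. For large
$n$ we have $w\leq\theta$ on the rings of radii $\rho/2$ and $3\rho/2$.
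Replace $w$ with $w\wedge\theta$ in the part of $\HH$ between these rings.
This does not increase $|\nabla w|$ on any edge. For edges within $\HH$ the
reason is that $\nabla\theta\equiv\nabla w$ and $|\nabla\theta|\leq\frac12$.
For edges to the axis it is that $\theta\geq0$. Since $u_{m+k}-w$ is
harmonic there, the same integer change does not increase $W(u_{m+k})$. As
$u_{m+k}$ is the least minimizer, the change is zero. Hence $w\leq0$ on the
ring of radius $\rho$.

Finally, \eqref{star2} and Lemma \ref{box}(i),(ii) give
\begin{align*}
f(m+k)-f(m-k)&\leq\phi_{g_m}(-k,k;g_{m,k})\\
&=\phi_\sigma(-k,k;w)+2k\big(N/4+o(1)\big)\\
&\leq\phi_\sigma(-k,k;0)+2k\big(N/4+o(1)\big).
\end{align*}
The first term on the right is zero, because $\sigma\equiv-\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
By \eqref{choice} we may fix $\epsilon>0$ with $S+3\epsilon<N/4+\frac12$. By
Proposition \ref{lock} we may then fix one of the sets
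$\mathcal B=\mathcal B_n$, with $k=k_n$, such that
\begin{equation}\label{fixed}
M_k\leq S+\epsilon,\qquad
\frac{f(m+k)-f(m-k)}{2k}\leq\frac N4+\epsilon\quad(m\in\mathcal B).
\end{equation}
Put $\beta:=(N+1)/2$. By \eqref{choice}, $\beta-S\leq S$.

We claim that there are integers $m^\pm=m^\pm(R)$ such that, as
$R\to\infty$:
\begin{mylist}
\item $(f(m^\pm+R^2)-f(m^\pm))/R^2\to\pm S$;
\item $g_{m^+}$ is equidistributed in $\Pi$ at scale $R$;
\item $\|(m^--m^+)A-\beta j\|<1/R$ on $\HH_{R^2}$.
\end{mylist}
Given $R$, take intervals $I$ with lengths tending to infinity, over which
the difference quotient of $f$ tends to $S$. The average over $m\in I$ of
$(f(m+R^2)-f(m))/R^2$ then tends to $S$, and no term exceeds $M_{R^2}$.
Since $M_{R^2}\to S$, all but a small fraction of the terms are close to
$S$ when $R$ is large and $I$ is long enough. The same holds for $-I$ and
$-S$. By Lemma \ref{equi}(ii), any finite set of the conditions defining
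(ii) holds to any given accuracy for all but a small fraction of $m\in I$.
By Lemma \ref{bohr} we can choose $d$ with $\|dA-\beta j\|<1/R$ on
$\HH_{R^2}$, such that $I+d$ and $-I$ differ in a number of points that is
bounded in terms of $R$. A diagonal choice of $m^+\in I$ and $m^-=m^++d$
proves the claim.

By (iii), $g_{m^+}\equiv g_{m^-}+w$ on $\HH_{R^2}$, where
$|w-\beta j|<1/R$ and $w=0$ on the axis. As in the preceding proof, $w$ is
harmonic. So $g_{m^-}$ is equidistributed too. By (i) and Lemma
\ref{slope},
\begin{equation}\label{planes}
g_{m^\pm}(R\,\cdot)/R\to\pm Sj\quad\text{locally uniformly}.
\end{equation}

Fix a large integer $L$, and let $\rho:=LR$ and $\omega:=g_{m^+}$. On the
ring of radius $\rho$ put
$$\xi:=g_{m^+}\vee(g_{m^-,R^2}+w).$$
By \eqref{planes}, Lemma \ref{apriori}(ii) and the inequality
$\beta-S\leq S$, we have $0\leq\xi-g_{m^+}\leq CR$ for large $R$, where $C$
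does not depend on $L$. For integers $0\leq t<R^2$ we have
$g_{m^+,t}\geq g_{m^+}$ and $g_{m^-,t+1}\leq g_{m^-,R^2}$. So \eqref{star},
\eqref{star2} and Lemma \ref{box}(i),(ii) give
\begin{equation}\label{sandwich}
\begin{aligned}
f(m^++t+1)-f(m^++t)&\geq\phi_\omega(t,t+1;g_{m^+}),\\
f(m^-+t+1)-f(m^-+t)+s(w)&\leq\phi_\omega(t,t+1;\xi).
\end{aligned}
\end{equation}
Let $e(t)$ be the second right side minus the first. By Lemma
\ref{box}(i), $e(t)\geq0$. By telescoping, Lemma \ref{box}(iii) and
\eqref{poisson},
$$\sum_{0\leq t<R^2}e(t)=R^2s(\widetilde\xi-\widetilde g_{m^+})+o(R^2)
\leq\big(C/L+o(1)\big)R^2.$$

The set $\mathcal B$ has bounded gaps, and neither $\mathcal B$ nor $k$
depends on $L$ or $R$. So if $L$ and then $R$ are large enough, there is
$t\in[k,R^2-k]$ such that $m^++t\in\mathcal B$ and the average of $e$ over
$[t-k,t+k)$ is at most $\epsilon/2$. Also $s(w)\geq\beta-\epsilon/2$.
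Averaging \eqref{sandwich} over this interval and using \eqref{fixed}, we
obtain
$$N/4+\epsilon\geq-S-\epsilon+\beta-\epsilon .$$
That is, $S+3\epsilon\geq N/4+\frac12$, contrary to the choice of
$\epsilon$. So the increments of $f$ are unbounded.
\end{proof}

\section{Proofs for spanning tree rotors}

Let $\Lambda$ be an $\ell\times\ell$ square of vertices, with $\ell\geq2$.
Let $\mathcal F$ be the set of rotor configurations on $\Lambda$ that
contain no directed cycle. For $\eta\in\mathcal F$, let $Z(\eta)\in\Z^2$ be
the sum of its rotors, regarded as unit vectors. Let $L_\Lambda$ be the
matrix of $-\Delta$ on $\Lambda$ with zero boundary values.

Adding a particle at a vertex of $\Lambda$, and letting it walk until it
leaves $\Lambda$, defines a permutation of $\mathcal F$. These permutations
commute, and they give an action of the sandpile group
$\Z^\Lambda/L_\Lambda\Z^\Lambda$ on $\mathcal F$ \cite[Section 3]{hlmppw}.
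We shall show that $Z$ is small for nearly all of $\mathcal F$, and that
the entire history of the walk applies only a few group elements to
$\Lambda$.

\begin{lemma}\label{trees}
For $0<\delta<1$, the proportion of $\eta\in\mathcal F$ with
$|Z(\eta)|>\delta\ell^2$ is at most $4\exp(-\delta^2\ell^2/(C\ln\ell))$. The
restriction of the tree configuration to $\Lambda$ takes any given value
with probability at most $e^{C\ell}/\#\mathcal F$.
\end{lemma}

\begin{proof}
Give the directed edge $(p,q)$ the weight $e^{\theta\cdot(q-p)}$, where
$|\theta|\leq1$. The weighted Laplacian is conjugate, by a diagonal matrix,
to $L_\Lambda+\lambda$, where $\lambda:=2\cosh\theta_1+2\cosh\theta_2-4$. By
the directed matrix-tree theorem, the average of $e^{\theta\cdot Z}$ over
$\mathcal F$ is
$$\det(1+\lambda L_\Lambda^{-1})\leq
\exp(\lambda\operatorname{tr}L_\Lambda^{-1})
\leq\exp(C|\theta|^2\ell^2\ln\ell).$$
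Markov's inequality gives the first assertion.

Let $\Lambda^+$ consist of $\Lambda$ and the cycle of vertices that
surrounds it. Take a uniform spanning tree of a large box, and condition
on its edges outside the graph $\Lambda^+$. What remains is a uniform
spanning tree of $\Lambda^+$ with some vertices of the outer cycle
identified. There are at least $\#\mathcal F$ such trees, since any
$\eta\in\mathcal F$ can be joined to a fixed spanning tree of the image of
the cycle. So each possible set of tree edges in $\Lambda^+$ has
probability at most $1/\#\mathcal F$. This bound passes to the
infinite-volume limit. Finally, the rotors in $\Lambda$ determine the
status of all but $C\ell$ edges of $\Lambda^+$.
\end{proof}

\begin{lemma}\label{few}
Fix $a,b,c$, let $R$ be large, and let
$\Lambda\subset B(2R)\setminus B(R)$. There is a set of at most
$e^{CR\ln R}$ elements of the sandpile group of $\Lambda$ with the following
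property. For every initial configuration and every number of completed
runs, the vector that counts entries into $\Lambda$ at each vertex
represents one of these elements.
\end{lemma}

\begin{proof}
Let $U(p)$ be the number of steps made from $p$, and let $J$ be the net
flow of the particle. Then $J=-\frac14\nabla U+\mu$, where $\mu$ has finite
support and $|\mu|\leq2$. Also
$\dv J=n\ind_a-n_b\ind_b-(n-n_b)\ind_c$. As $U$ has finite support,
$$U=\pk*\dv\mu-\pk*\dv J.$$
On $B(3R)$ the first term is an affine function plus $O(R)$. Indeed, the
edges in $B(6R)$ contribute $O(R)$ in total, and an edge at distance $d$
beyond them contributes an affine function plus $O(R^2/d^3)$. At the cost
of another $O(R)$, we may take the coefficients of the affine function to
lie in $4\Z$.

The kernel $\pk$ is determined by symmetry and harmonicity from the values
$\pk(1,0)=1$ and $\pk(k,k)=\frac4\pi\sum_{l=1}^k\frac1{2l-1}$, through a
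recursion with bounded integer coefficients that computes each column from
the previous two \cite[Section 15]{spitzer}. So on $B(4R)$ we can write
$$\pk=P_1+\frac{P_2}{\pi\,(8R)!},$$
where $P_1,P_2$ are integer-valued and bounded by $e^{CR\ln R}$. Both are
harmonic away from $0$, since $\pi$ is irrational.

Thus on $B(3R)$, the function $\frac14\pk*\dv J$ is a real linear
combination of six translates of $P_1$ and $P_2$. Split each coefficient
into its integer and fractional parts, and round the fractional parts to
accuracy $e^{-CR\ln R}$. We obtain
$$U/4=H+K+O(R)\quad\text{on }B(3R),$$
where $H$ is integer-valued and harmonic on $\Lambda$, and $K$ belongs to a
fixed family of at most $e^{CR\ln R}$ functions.

The number of entries at $p\in\Lambda$ is the sum of $U(q)/4+O(1)$ over the
neighbors $q\notin\Lambda$ of $p$. The contribution of $H$ to this vector is
$L_\Lambda(H|_\Lambda)$, which is zero in the sandpile group. Given $K$,
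there are at most $(CR)^{4\ell}$ possibilities for the remaining integer
vector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
There are countably many triples $a,b,c$, so we may fix one. For each large
$R=2^k$, let $\ell:=\lfloor R^{0.9}\rfloor$ and $\delta:=R^{-0.1}$. Choose
disjoint $\ell\times\ell$ squares in $B(2R-1)\setminus B(R)$ that cover all
but $O(R\ell)$ of its vertices. These squares avoid the exceptional layers.

Call a square bad if one of the group elements of Lemma \ref{few} maps its
tree configuration to some $\eta$ with $|Z(\eta)|>\delta\ell^2$. Each
element acts as a permutation. So by Lemma \ref{trees}, a given square is
bad with probability at most
$$\exp\big(CR\ln R-R^{1.6}/(C\ln R)\big).$$
By the Borel--Cantelli lemma, almost surely only finitely many squares are
bad. Every other square satisfies $|Z|\leq\delta\ell^2$, both initially and
after each completed run.

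Let $h(p)$ be the probability that random walk from $p$ hits $b$ before
$c$. Let $e_1,\ldots,e_4$ be the unit vectors in the four numbered
directions, and let $r_n$ be the configuration after $n$ runs. The
identity in the proof of \cite[Theorem 5]{hp} gives
$$D(n)=O(1)+\sum_{p\notin\{b,c\}}\big(\varphi(p,r_n(p))-\varphi(p,r_0(p))\big),$$
where $\varphi(p,r):=\sum_{l=1}^r\big(h(p+e_l)-h(p)\big)$. By the proof of
\cite[Lemma 16]{hp}, $h$ is a constant plus $O(1/|p|)$. So its first and
second differences are $O(|p|^{-2})$ and $O(|p|^{-3})$. Hence
$$\varphi(p,r)=\nabla h(p)\cdot(e_1+\cdots+e_r)+O(|p|^{-3}).$$
In complex notation $e_1+\cdots+e_r=\iota(e_r-1)/(\iota-1)$, which is an
affine function of $e_r$. So a square at scale $R$ that is not bad
contributes $O(\delta\ell^2R^{-2}+\ell^3R^{-3})$ to the sum. Including the
uncovered vertices, the set $B(2R)\setminus B(R)$ contributes
$O(\delta+\ell/R)=O(R^{-0.1})$ for all large $R$, uniformly in $n$. This is
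summable over $R=2^k$, so $D(n)$ is bounded.

For the last assertion we follow the argument of \cite[Lemma 17]{hp}.
Suppose that some run never ends. Then it visits $a$ only finitely often,
since otherwise it would step onto every vertex. After the last visit to
$a$, it uses no directed edge twice. Indeed, the first repeat would be a
fifth step from some vertex, which would need five steps into that vertex,
and so an earlier repeat. The walk must therefore leave $B(2^k)$ for some
$k$ such that layer $2^k$ was untouched at the last visit to $a$. By
\eqref{hp-config}, the first step out of $B(2^k)$ is at least the fourth
step from its starting vertex, or at least the third if that vertex is a
corner. But the vertex has only three neighbors in $B(2^k)$, or two if it
is a corner. This is a contradiction.
\end{proof}

\section*{Open questions}

\begin{mylist}
\item How fast does $\max_{k\leq n}|D(k)|$ grow in Theorem
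\ref{unbounded}? Each use of the locking mechanism seems to require an
exponentially longer time, which suggests growth like the iterated
logarithm $\log^*n$. We have not proved any explicit lower bound.
\item For which triples $a,b,c$ is the discrepancy unbounded for the
configuration \eqref{hp-config}? Our proof uses the two diagonal
symmetries and the congruence modulo $4$ in Lemma \ref{arith}. What happens
for independent uniform rotors?
\item For $d\geq3$, is there a configuration on $\Z^d$ for which the number
of escapes to infinity before the $n$th return differs from its random walk
expectation by $O(1)$?
\end{mylist}

\end{document}
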